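# Exact subtraction in fair non-Archimedean lotteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benci, Horsten and Wenmackers constructed fair non-Archimedean probabilities defined on all subsets of an infinite set. We prove in ZFC that, on every infinite set, such a probability can be chosen so that every nonnegative difference of probabilities is the probability of an event. This answers a question of Brickhill and Horsten. Under hypotheses that hold in the constructible universe we prove more: of any two events, one has exactly the probability of a subevent of the other. Both results are compatible with the exact values of the classical lotteries and of infinite coin tossing.

## 1. Introduction

Let $\Omega$ be an infinite set. An ultrafilter $U$ on the nonempty finite subsets of $\Omega$ is *fine* if it contains $\{s:x\in s\}$ for each $x\in\Omega$. In the ultrapower of $\mathbb R$ by $U$, put
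$$P_U(A)=\big[\,s\mapsto |A\cap s|/|s|\,\big]_U\qquad(A\subseteq\Omega).$$
The main theorem of Benci, Horsten and Wenmackers [BHW, §4.2] produces a non-Archimedean probability space from any fine ultrafilter and any weight function. Constant weight gives $P_U$, which we call a *fair lottery*. They then choose $U$ to obtain the expected exact values on $\mathbb N=\{1,2,\dots\}$, $\mathbb Q$, $\mathbb R$ and $\{H,T\}^{\mathbb N}$.

Their construction does not provide the following two properties of finite fair lotteries.

* **(D) Difference principle.** If $P(A)\le P(B)$, then $P(B)-P(A)=P(C)$ for some $C\subseteq\Omega$.
* **(S) Subset principle.** If $P(A)\le P(B)$, then $P(A)=P(C)$ for some $C\subseteq B$.

Clearly (S) implies (D). Principle (S) says that $A$ is less probable than $B$ exactly when $A$ is as probable as a proper part of $B$. Both principles come from the theory of numerosities [BD, BDF].

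### Previous results

* For countable $\Omega$, both principles were obtained from a selective ultrafilter by Benci and Di Nasso [BD], and from a quasi-selective ultrafilter by Blass, Di Nasso and Forti [BlDF]. These ultrafilters are P-points, whose existence is not provable in ZFC [W].
* Di Nasso and Forti [DF1] obtained (S) for the *countable* point sets over the real line, under additional set-theoretic hypotheses. They left the extension to uncountable sets open. Forti [F] calls this extension the main open question in the area.
* Brickhill and Horsten [BH, §3.2] asked whether (D) is even consistent for uncountable sample spaces.
* The preprints [DF2, F] state a difference principle for point sets of arbitrary cardinality. They use "Euclidean" ultrafilters, whose existence they deduce from a partition relation. Section 7 shows that this deduction is not valid in ZFC, already for countable sets. We do not use it.

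### New results

**Theorem 1 (ZFC).** Every infinite set carries a fair lottery satisfying (D). In fact, the range of the lottery is the whole interval $[0,1]$ of the additive group that the range generates.

For an infinite cardinal $\kappa$, let $\mathrm H(\kappa)$ be the conjunction of the following statements.

* **(H1)** $2^\mu=\mu^+$ for all infinite $\mu<\kappa$.
* **(H2)** $2^\lambda=\lambda^+$ and $\square_\lambda$ hold for all singular $\lambda\le\kappa$.
* **(H3)** Given fewer than $2^\kappa$ subsets of $\kappa$, each of size $\kappa$, a single set cuts each of them into two parts of size $\kappa$.

**Theorem 2.** Assume $\mathrm H(|\Omega|)$. Then $\Omega$ carries a fair lottery satisfying (S). Moreover, $P(A)/P(B)$ is infinitesimal whenever $B$ is infinite and $|A|<|B|$.

Condition (H3) follows from $2^\kappa=\kappa^+$. So Theorem 2 applies:

* to **every infinite set** if $V=L$, by Jensen [J];
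* to every infinite set of size less than $\aleph_\omega$ under GCH;
* to $\mathbb R$ if $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$;
* to $\mathbb N$ if the reaping number $\mathfrak r$ equals $\mathfrak c=2^{\aleph_0}$.

The exact values obtained in [BHW] can be kept. Below, $\approx$ means equality up to an infinitesimal.

**Theorem 3.** In Theorems 1 and 2 one can also require the following.

1. On $\mathbb N$: each residue class modulo $k$ has probability $1/k$.
2. On $\mathbb Q$ or $\mathbb R$: $P([a,b))=(b-a)P([0,1))$ whenever $b-a$ is a positive rational.
3. On $\mathbb R$: also $P(E)/P([0,1))\approx\operatorname{Leb}(E)$ for every measurable $E$ of finite measure.
4. On $\{H,T\}^{\mathbb N}$: each cylinder fixing $k$ tosses has probability $2^{-k}$, and $P$ agrees with the coin-tossing measure up to an infinitesimal on every measurable set.

Agreement with a measure, without (D) or (S), is known [BBD]. On $\mathbb N$ we also prove part of (S) in ZFC.

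**Theorem 4 (ZFC).** There is a fair lottery on $\mathbb N$ that satisfies (D), and satisfies (S) for all $A$ and all $B$ with $P(B)$ not infinitesimal. Each residue class modulo $k$ has probability $1/k$, and $P(A)\approx d$ whenever $A$ has natural density $d$.

We do not decide whether (S) is provable in ZFC. Also, our setting is that of [BHW], so we impose no multiplication rule for Cartesian products. The version of the problem in [DF1, F] that includes this rule is not settled here.

**Method.** We construct measures on successive quotients of $\mathcal P(\Omega)$, combine them, and only then choose the ultrafilter. The use of independent sets in a long recursion goes back to Kunen [K]. The matrices in Lemma 9 are Jensen matrices; compare [FM].

## 2. From measures to lotteries

Throughout, $\kappa=|\Omega|$, and ordered groups are abelian and totally ordered. Write $a\ll b$ if $k|a|<b$ for all $k\in\mathbb N$. Write $a\lesssim b$ if $|a|\le kb$ for some $k\in\mathbb N$.

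A *measure* on an ideal or a Boolean algebra is a nonnegative, finitely additive map into an ordered group $V$. We extend measures linearly to integer combinations of indicator functions. A measure $m$ is *Darboux* if, whenever $v\in V$ and $0\le v\le m(B)$, some $C\subseteq B$ has $m(C)=v$. In a Boolean algebra, $r$ *splits* $a$ if $a\wedge r$ and $a\setminus r$ are both nonzero.

We use two standard facts.

**Disjoint refinement.** For infinite $\mu$, any family of at most $\mu$ sets of size $\mu$ can be shrunk to pairwise disjoint sets of size $\mu$. In particular, a single set cuts each member into two parts of size $\mu$.

**Nöbeling's theorem** ([N]; see [Fu, §97]). For a ring of sets $\mathcal R$, let $S(\mathcal R)$ be the group generated by the indicators of its members. If $\mathcal R\subseteq\mathcal R'$, then $S(\mathcal R)$ is a direct summand of $S(\mathcal R')$.

To prove Theorem 3 at the same time as Theorems 1 and 2, we fix a *prescription*. This consists of:

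* an algebra $\mathcal A$ of at most $\kappa$ subsets of $\Omega$;
* a measure $m^*$ on $\mathcal A$, with values in an ordered field, vanishing exactly on the members of size less than $\kappa$;
* a subalgebra $\mathcal A_0$ whose nonempty members have size $\kappa$.

A lottery $P$ *respects* the prescription if $m^*(f)>0$ implies $P(f)>0$ for $f\in S(\mathcal A)$, and $m^*(f)=0$ implies $P(f)=0$ for $f\in S(\mathcal A_0)$. The trivial prescription has $\mathcal A=\{\emptyset,\Omega\}$.

A *tower* is a well-ordered increasing family of ideals $\mathcal I_j$ containing the finite sets, with last member $\mathcal I_\top=\mathcal P(\Omega)$, together with measures $m_j:\mathcal I_j\to V_j$. Each $V_j$ is an ordered $\mathbb Q$-vector space, and the null ideal of $m_j$ must be
$$\mathcal I_{<j}=[\Omega]^{<\omega}\cup\bigcup_{i<j}\mathcal I_i .$$
Order $G=\mathbb Z\oplus\bigoplus_jV_j$ by the last nonzero coordinate. Put $G_{<j}=\mathbb Z\oplus\bigoplus_{i<j}V_i$, and write $y_j$ for the $V_j$-coordinate of $y\in G$.

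**Lemma 5.** For every tower there are a measure $n:\mathcal P(\Omega)\to G$ and a fair lottery $P$ such that:

(a) $n(F)=|F|$ for finite $F$, and $n(X)-m_j(X)\in G_{<j}$ for $X\in\mathcal I_j$;

(b) $P(f)$ and $n(f)$ have the same sign for every bounded $f:\Omega\to\mathbb Z$.

If $\mathcal A_0$ is an algebra with $\mathcal A_0\cap\mathcal I_{<\top}=\{\emptyset\}$, we can arrange that $n=m_\top$ on $\mathcal A_0$. In particular, if $m_\top$ extends $m^*$, we can arrange that $P$ respects the prescription.

*Proof.* By Nöbeling's theorem, choose projections $\pi_j:S(\mathcal I_j)\to S(\mathcal I_{<j})$. The direct sum $S(\mathcal I_{<\top})\oplus S(\mathcal A_0)$ equals $S(\mathcal R)$, where $\mathcal R$ is the algebra generated by $\mathcal I_{<\top}$ and $\mathcal A_0$. It is therefore a direct summand too, and we can choose $\pi_\top$ to vanish on $S(\mathcal A_0)$.

Start with counting measure on the finite sets, and define recursively
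$$n(f)=m_j(f)+n(\pi_jf)\qquad(f\in S(\mathcal I_j)).$$
This gives (a) and the assertion about $\mathcal A_0$. Write $n=(k,v)$, with $k$ taking values in $\mathbb Z$ and $v$ in $\bigoplus V_j$. Then $v(X)>0$ for every infinite $X$.

For (b), take a nonempty finite $F\subseteq\Omega$ and bounded integer-valued functions $f_1,\dots,f_r$. It suffices to find a finite $s\supseteq F$ such that each $\sum_{x\in s}f_i(x)$ has the sign of $n(f_i)$. These conditions then have the finite intersection property, and any ultrafilter containing them works.

Partition $\Omega$ into finitely many cells $E$ on which all the $f_i$ are constant. A finite system of strict homogeneous rational linear inequalities that is solvable in an ordered $\mathbb Q$-vector space is solvable in $\mathbb Q$. So there is a $\mathbb Q$-linear map $\varphi$ from the span of the $v(E)$ to $\mathbb Q$ that preserves the signs of all $v(E)$ and $v(f_i)$. Multiplying $\varphi$ by a suitable large integer, we may assume that:

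* each $\varphi(v(E))$ is an integer;
* $\varphi(v(E))+k(E)\ge|F\cap E|$ for each infinite cell $E$;
* $|\varphi(v(f_i))|>|k(f_i)|$ whenever $v(f_i)\ne0$.

Choose $s\supseteq F$ with $|s\cap E|=\varphi(v(E))+k(E)$ for every cell. For a finite cell this number is $|E|$. Then $\sum_{x\in s}f_i(x)=\varphi(v(f_i))+k(f_i)$ has the required sign. ∎

We will use the following observation repeatedly.

**Correction.** Let $G'$ be a subgroup of $G$. Suppose that $C_0\subseteq B$ and $y-n(C_0)\in G'$. Suppose also that each of $C_0$ and $B\setminus C_0$ has subsets of every nonnegative $n$-value in $G'$. Then $y=n(C)$ for some $C\subseteq B$, obtained by adding or removing one such subset.

The next lemma supplies the last measure of each tower.

**Lemma 6.** Let $\theta$ be uncountable, let $\mathbb B$ be a Boolean algebra with $|\mathbb B|\le\theta$, and let $\mathcal R\subseteq\mathbb B$. Suppose that any fewer than $\theta$ nonzero elements are split by a single member of $\mathcal R$.

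Then every strictly positive measure with values in an ordered field, defined on a subalgebra of size less than $\theta$, extends to a strictly positive measure $m:\mathbb B\to\mathbb K$, for some ordered field $\mathbb K$, with the following property. Whenever $0<v<m(b)$ in $\mathbb K$, some $r\in\mathcal R$ has $m(b\wedge r)=v$.

*Proof.* Start with the given subalgebra $\mathcal E_0$ and the field generated by its values. We build increasing chains of subalgebras and fields, of size at most $|\mathcal E_0|+|\alpha|+\aleph_0$ at stage $\alpha<\theta$. Write $\mathcal E(x)$ for the algebra generated by the current algebra $\mathcal E$ and $x$. There are two kinds of task.

*Adjoining $x\in\mathbb B$.* For a finite subalgebra $\mathcal F\subseteq\mathcal E$, extend $m$ to $\mathcal F(x)$ by halving the mass of each atom that $x$ splits. By compactness, $m$ extends strictly positively to $\mathcal E(x)$, with values in a larger ordered field of the permitted size.

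*Realizing $v$ below $b\in\mathcal E$.* Choose $r\in\mathcal R$ splitting every nonzero element of $\mathcal E$, and put $t=v/m(b)$. Define $m(a\wedge r)=t\,m(a)$ and $m(a\setminus r)=(1-t)m(a)$ for $a\in\mathcal E$. This defines a strictly positive measure on $\mathcal E(r)$, because $r$ is independent of $\mathcal E$.

Take unions at limits. Since $\theta$ can be partitioned into $\theta$ cofinal sets, we can schedule every task after it appears. ∎

## 3. The countable case in ZFC

**Lemma 7.** There is a measure $m$ on $\mathcal P(\mathbb N)$, with values in an ordered $\mathbb Q$-vector space $V_0$ spanned by its range, such that:

(a) its null sets are exactly the finite sets;

(b) a periodic set of density $d$ has measure $d\,m(\mathbb N)$;

(c) if $A$ has density $d$, and $q,q'$ are rationals with $q<d<q'$, then $q\,m(\mathbb N)<m(A)<q'm(\mathbb N)$;

(d) if $m(\mathbb N)\lesssim m(B)$, then every $v\in V_0$ with $0\le v\le m(B)$ is the measure of a subset of $B$.

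*Proof.* Let $L$ be the space of functions $\mathbb N\to\mathbb Q$ with finite range. Fix a nonprincipal ultrafilter $\mathcal D$ on $\mathbb N$, and put
$$\sigma(f)=\Big[j\mapsto\sum_{x\le j!}f(x)\Big]_{\mathcal D},\qquad \|f\|=\sigma(|f|),\qquad \sigma(A)=\sigma(1_A).$$
If $f$ has infinite support, then $\|f\|$ is infinite. Call $f$ *negligible* if it has finite support or $\sigma(f)\ll\|f\|$. Call $f$ *dominant* if it is not negligible and $\sigma(f)>0$. Sums of dominant functions are dominant. Call a set $B$ *large* if $\sigma(\mathbb N)\lesssim\sigma(B)$.

We construct a subspace $W\subseteq L$ consisting of negligible functions. Start with the countable space spanned by the finitely supported functions and the periodic functions of mean zero. Run through all pairs $(f,B)$ with $f\in L$ and $B$ large, in $\mathfrak c$ steps. We adjoin at most one vector at each step, so the current space always has size less than $\mathfrak c$.

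If every member of $f+W$ is negligible, adjoin $f$. Otherwise choose a non-negligible $f'\in f+W$. Do nothing unless $0<\sigma(f')\le\frac34\sigma(B)$. In that case we adjoin $1_C-f'$ for a set $C\subseteq B$ chosen in the following two steps.

*Step 1. There is $A\subseteq B$ such that $\rho=\operatorname{st}(\sigma(f')/\sigma(A))$ lies in $(0,1)$.*

If $\sigma(B)\lesssim\sigma(f')$, take $A=B$. Otherwise let $E$ be the support of $f'$, so that $\sigma(E)\lesssim\sigma(f')\ll\sigma(\mathbb N)$. Fix an integer $k>\max|f'|$ and a real $\varepsilon>0$ with
$$Z=\{j>2/\varepsilon:\ |B\cap[1,j!]|\ge\varepsilon j!\}\in\mathcal D .$$
For $j\in Z$, the set $B$ has at least $\varepsilon j!/2$ points in $((j-1)!,j!]$. The numbers
$$a_j=\min\big(k|E\cap[1,j!]|,\ \lfloor\varepsilon j!/2\rfloor\big)$$
are nondecreasing. So we can choose $A\subseteq B$ with $|A\cap[1,j!]|=a_j$ for all $j\in Z$. Then $\sigma(A)=k\sigma(E)$, and $0<\rho<1$.

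*Step 2. Choice of $C$.*

Take a set $\Theta$ of $\mathfrak c$ irrational numbers such that $\Theta\cup\{1\}$ is linearly independent over $\mathbb Q$. For $\vartheta\in\Theta$, let $C_\vartheta\subseteq A$ contain the $i$-th element of $A$ exactly when the fractional part of $i\vartheta$ is less than $\rho$. By Weyl's equidistribution theorem,
$$\frac{\sigma(C_\vartheta)}{\sigma(A)}\approx\rho,\qquad \frac{\sigma(C_\vartheta\triangle C_{\vartheta'})}{\sigma(A)}\approx2\rho(1-\rho)\quad(\vartheta\ne\vartheta').$$
Hence, for each $g\in L$, at most one $\vartheta$ satisfies $\|1_{C_\vartheta}-g\|\ll\sigma(A)$. Since $|W|<\mathfrak c$, we can choose $C=C_\vartheta$ such that every $u=1_C-f'+w$ with $w\in W$ satisfies $\sigma(A)\lesssim\|u\|$.

For such $u$, the number $\|u\|$ is infinite, and
$$\|w\|\le\|u\|+\sigma(C)+\|f'\|\lesssim\|u\|.$$
As $w$ is negligible, $\sigma(w)\ll\|u\|$. Also $\sigma(1_C-f')\ll\sigma(A)$. Thus $u$ is negligible, and we may adjoin $1_C-f'$.

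*The measure.* Let $W$ be the final space. Put $V_0=L/W$, and call a class positive if it contains a dominant function. By construction, every nonzero class contains a non-negligible function, while the zero class contains none. So this is a total order compatible with the vector space structure.

Put $m(A)=1_A+W$. Properties (a) and (b) are immediate. For (c), the functions $1_A-q$ and $q'-1_A$ are dominant.

For (d), the set $B$ is large, since otherwise $1-k1_B$ would be dominant for every $k$. Taking complements in $B$, we may assume $0<v\le m(B)/2$. Write $v=f+W$. The function $f'$ chosen at step $(f,B)$ is then dominant. Moreover $\sigma(f')\le\frac34\sigma(B)$, since otherwise $f'-\frac121_B$ would be dominant. So that step produced $C\subseteq B$ with $m(C)=v$. ∎

*Proof of Theorem 4.* Apply Lemma 5 to the tower consisting of $m$ alone, with $\mathcal A_0$ the periodic sets. The statements about residue classes and densities follow from (b) and (c).

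If $P(B)$ is not infinitesimal, then $m(\mathbb N)\lesssim m(B)$. Let $0\le y\le n(B)$. If $y_0=0$ or $y_0=m(B)$, a finite or cofinite subset of $B$ has value $y$. Otherwise use (d), and then Correction with $G'=\mathbb Z$. This proves (S) for $B$. The case $B=\mathbb N$ gives (D). ∎

## 4. Proof of Theorem 1

We construct a lottery that respects any given prescription.

### Coordinates

Let $\Gamma$ be the direct sum of $\kappa$ copies of $\mathbb Z/2$. For a finite subgroup $H$, let $E_H$ denote averaging over the cosets of $H$. Let $N$ be the set of bounded $g:\Gamma\to\mathbb R$ with
$$\inf_H\big\|E_H|g|\big\|_\infty=0 .$$
These norms decrease as $H$ grows. So $N$ is a translation-invariant vector space, and $|h|\le|g|$ with $g\in N$ implies $h\in N$.

Every bounded function with support of size less than $\kappa$ lies in $N$. Indeed, arbitrarily large finite subgroups meet the subgroup generated by the support trivially.

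Let $T=\{0,1,2\}\times\mathbb N$, and give $(i,j)$ the weight $2^{-j}/3$. For $A\subseteq\Gamma\times T$, let $g_A(x)$ be the total weight of $\{t:(x,t)\in A\}$. Call $\{x\}\times\{i\}\times\mathbb N$ the *column* $(x,i)$. A column has subsets of every weight in $[0,1/3]$.

We identify $\Omega$ with $\Gamma\times T$ as follows. By disjoint refinement, partition $\Omega$ into sets $A'\subseteq A$ of size $\kappa$, one for each $A\in\mathcal A$ of size $\kappa$. Partition $\Gamma$ into sets $Z_A$, with the same indices, so that each $Z_A$ contains a coset of every finite subgroup. To do this, choose disjoint cosets in a recursion of length $\kappa$. In both partitions, assign leftover points to the index $A=\Omega$. Now identify $A'$ with $Z_A\times T$. Then
$$g_A\in N\iff|A|<\kappa\qquad(A\in\mathcal A).\tag{1}$$

### A tower with three levels

Put
$$\mathcal I_0=\{A:g_A\text{ has finite support}\},\qquad \mathcal I_1=\{A:g_A\in N\},\qquad \mathcal I_2=\mathcal P(\Omega).$$

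**Level 0.** Put a copy of the measure of Lemma 7 on each column, and let $m_0$ be their sum. The sum is finite on $\mathcal I_0$, and its null sets are the finite sets.

**Level 1.** Let $W_0\subseteq N$ be spanned by the finitely supported functions and all differences $g-g(\cdot+\gamma)$ with $g\in N$ and $\gamma\in\Gamma$. If $f\in W_0$, then $E_Hf$ has finite support for some $H$. Hence every nonnegative member of $W_0$ has finite support. By Zorn's lemma, enlarge $W_0$ to a subspace $W\subseteq N$ that is maximal with this property.

By maximality, if $f\in N\setminus W$, then $f$ or $-f$ is congruent modulo $W$ to a nonnegative function. If $g,h\ge0$ and $g+h\in W$, then $g,h\in W$. So the classes of the nonnegative functions totally order $V_1=N/W$. Put $m_1(A)=g_A+W$. Its null ideal is $\mathcal I_0$.

**Level 2.** A *half-space* is a coset of a subgroup of index two in $\Gamma$. We claim that any fewer than $2^\kappa$ nonzero elements of $\mathcal P(\Omega)/\mathcal I_1$ are split by a single set $R\times T$, with $R$ a half-space.

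Let $A\notin\mathcal I_1$. There is $\delta>0$ such that every finite subgroup has a coset on which the average of $g_A$ is at least $\delta$. Let $\phi$ be the limit of these averaging functionals along an ultrafilter that contains all the sets $\{H:H\supseteq H_0\}$. Then $\phi(g_A)\ge\delta$, and $\phi$ vanishes on $N$ and on all nontrivial characters $\chi:\Gamma\to\{\pm1\}$.

The characters are therefore orthonormal for the form $\phi(fg)$. By Bessel's inequality, $|\phi(g_A\chi)|<\delta$ for all but finitely many $\chi$. For these $\chi$ we have $\phi(g_A(1\pm\chi))>0$, so $\{\chi=1\}\times T$ splits $A$ modulo $\mathcal I_1$. There are $2^\kappa$ characters, which proves the claim.

By (1), $m^*$ is a strictly positive measure on a subalgebra of $\mathcal P(\Omega)/\mathcal I_1$ of size at most $\kappa$. Lemma 6 extends it to a measure $m_2:\mathcal P(\Omega)\to V_2$ with null ideal $\mathcal I_1$. Every $v\in V_2$ with $0<v<m_2(\Omega)$ equals $m_2(R\times T)$ for some half-space $R$.

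Let $n$ and $P$ be given by Lemma 5.

### Every value is attained

**Claim 1.** If $B$ contains cofinite subsets of infinitely many columns, then $B$ has subsets of every nonnegative value $y\in G_{<1}$.

If $y_0=0$, take a finite subset. Otherwise choose $k$ so that $y_0/k$ is less than the $m_0$-measure of a column. By Lemma 7(d), choose subsets of $B$ with $m_0$-measure $y_0/k$ in $k$ different columns. Apply Correction to their union, with $G'=\mathbb Z$.

**Claim 2.** If $R$ is a half-space, then $R\times T$ has subsets of every nonnegative value $y\in G_{<2}$.

By Claim 1 we may assume $y_1>0$. Write $y_1=g+W$ with $g\ge0$. Choose a finite subgroup $H$ that satisfies $E_Hg\le1/6$ and contains an element interchanging $R$ with its complement. Modulo $W$,
$$g\equiv E_Hg\equiv h:=2\cdot1_R\,E_Hg .$$
Thus $0\le h\le1/3$, and the support of $h$ is an infinite subset of $R$.

For each $x$ in this support, take a tail of column $(x,1)$ of weight less than $h(x)$. Add a subset of column $(x,0)$ that brings the weight to exactly $h(x)$. The union $A$ of these sets has $g_A=h$, so $y-n(A)\in G_{<1}$.

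The set $A$ satisfies the hypothesis of Claim 1. So does $(R\times T)\setminus A$, which contains the columns $(x,2)$ for $x\in R$. Correction proves the claim.

Finally, let $y\in G$ with $0\le y\le n(\Omega)$.

* If $y_2=0$, use Claim 2.
* If $y_2=m_2(\Omega)$, apply Claim 2 to $n(\Omega)-y$ and take the complement.
* Otherwise choose a half-space $R$ with $m_2(R\times T)=y_2$. Its complement is also a half-space, so Claim 2 and Correction give a set of value $y$.

Thus the range of $n$ is the whole interval $[0,n(\Omega)]$ of $G$. Theorem 1 follows from Lemma 5(b). ∎

## 5. Proof of Theorem 2

Assume $\mathrm H(\kappa)$ and identify $\Omega$ with $\kappa$. The tower will have one level for each infinite cardinal $\mu\le\kappa$. The main step is the following.

**Proposition 8.** For each infinite $\mu<\kappa$ there is a Darboux measure $m_\mu:[\kappa]^{\le\mu}\to V_\mu$, with $V_\mu$ an ordered $\mathbb Q$-vector space, whose null ideal is $[\kappa]^{<\mu}$. For every $Z\subseteq\kappa$ with $|Z|>\mu$, its values on $[Z]^{\le\mu}$ are unbounded in $V_\mu$.

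Fix $\mu$. Since $2^\mu=\mu^+$, there is a $\mu^+$-saturated divisible ordered group $V=V_\mu$ of size $\mu^+$. Saturation implies that every finitely satisfiable system of at most $\mu$ linear equations and inequalities over $V$ has a solution in $V$. In particular, subsets of size at most $\mu$ are bounded. Fix an increasing cofinal sequence $(e_\gamma)_{\gamma<\mu^+}$ in $V$.

Call an ideal *$\mu$-generated* if it has a cofinal subset of size at most $\mu$. Write $\mathcal J|b$ for the set of members of $\mathcal J$ below $b$.

### 5.1. The order of the construction

For a family $\mathcal Z$ of sets, let $\langle\mathcal Z\rangle$ be the ideal of sets of size at most $\mu$ that are covered by finitely many members of $\mathcal Z$. Call an ideal *tame* if its restriction to every set of size at most $\mu$ is $\mu$-generated. If $|\mathcal Z|\le\mu$, then $\langle\mathcal Z\rangle$ is tame. The join of two tame ideals is tame.

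A *filtration* of $Z$ is a well-ordered sequence of subsets of $Z$ that generates $[Z]^{\le\mu}$ in this sense, and whose initial segments all generate tame ideals.

**Lemma 9.** Every $Z\subseteq\kappa$ has a filtration by sets of size at most $\mu$.

*Proof.* We use induction on $\lambda=|Z|$. The case $\lambda\le\mu$ is trivial. Replacing each term of a filtration by a filtration of that term gives a filtration, since joins of two tame ideals are tame. So for $\lambda>\mu$ it suffices to find a filtration of $\lambda$ by sets of size less than $\lambda$.

If $\operatorname{cf}\lambda>\mu$, use the ordinals below $\lambda$. This works because a set of size at most $\mu$ is bounded in $\lambda$ and has at most $\mu$ initial segments.

Suppose $\theta=\operatorname{cf}\lambda\le\mu$. Choose increasing cardinals $\lambda_i$, $i<\theta$, with $\mu\le\lambda_i<\lambda$ and supremum $\lambda$. By (H2), enumerate $[\lambda]^{\le\mu}$ as $(X_\alpha)_{\alpha<\lambda^+}$. The principle $\square_\lambda$ provides closed unbounded sets $C_\alpha\subseteq\alpha$, for limit $\alpha<\lambda^+$, such that $|C_\alpha|<\lambda$ and $C_\gamma=C_\alpha\cap\gamma$ for every limit point $\gamma<\alpha$ of $C_\alpha$.

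Define $Z_{0,i}=\emptyset$ and $Z_{\alpha+1,i}=Z_{\alpha,i}\cup X_\alpha$. For limit $\alpha$, put
$$Z_{\alpha,i}=\begin{cases}\bigcup_{\beta\in C_\alpha}Z_{\beta,i}&\text{if }|C_\alpha|\le\lambda_i,\\ \emptyset&\text{otherwise.}\end{cases}$$
By induction on $\alpha$, these sets increase with $i$ and satisfy $|Z_{\alpha,i}|\le\lambda_i$. Also, for $\beta<\alpha$, each $Z_{\beta,j}$ is contained in some $Z_{\alpha,i}$.

We claim that $\mathcal H_\alpha=\langle Z_{\beta,j}:\beta<\alpha,\ j<\theta\rangle$ has the form $\langle\mathcal Z\rangle$ with $|\mathcal Z|\le\mu$. If $\operatorname{cf}\alpha\le\mu$, use a cofinal set of at most $\mu$ indices $\beta$.

If $\operatorname{cf}\alpha>\mu$, then $\mathcal H_\alpha=\langle Z_{\alpha,i}:i<\theta\rangle$. One inclusion has been noted. For the other, let $X\subseteq Z_{\alpha,i}$ be nonempty and of size at most $\mu$. For some limit point $\gamma<\alpha$ of $C_\alpha$,
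$$X\subseteq\bigcup_{\beta\in C_\alpha\cap\gamma}Z_{\beta,i}=Z_{\gamma,i}.$$
This proves the claim. So the sets $Z_{\alpha,i}$, ordered lexicographically, form the required filtration. ∎

### 5.2. Extension to one new set

**Lemma 10.** Let $|Y|=\mu$ and $\mathbb B=\mathcal P(Y)/[Y]^{<\mu}$. Let $\mathcal J\subseteq\mathcal L$ be ideals of $\mathbb B$, where $\mathcal L=\mathbb B$ is allowed. Assume that $\mathcal J$ is proper and $\mu$-generated, and that $\mathcal L|b$ is not $\mu$-generated for any $b\notin\mathcal L$. Let $e\in V$.

Then every strictly positive Darboux measure $m:\mathcal J\to V$ extends to a strictly positive Darboux measure $\mathbb B\to V$ with $m(b)>e$ for all $b\notin\mathcal L$.

*Proof.* Fix a cofinal $\mathcal T\subseteq\mathcal J$ of size at most $\mu$. Increase $e$ so that $e>m(t)$ for all $t\in\mathcal T$.

A *state* is a subalgebra $\mathcal E\supseteq\mathcal T$ of size at most $\mu$, with a strictly positive measure into $V$, also written $m$. The measure must agree with the given one on $\mathcal E\cap\mathcal J$, and satisfy $m(a)\gg e$ for $a\in\mathcal E\setminus\mathcal L$. To obtain a first state, take the algebra generated by $\mathcal T$ and choose $m(1)\gg e$. The union of a chain of at most $\mu$ states is a state.

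Extending a state to $\mathcal E(x)$ means solving at most $\mu$ linear equations and inequalities. By saturation, it suffices to solve any finitely many. These concern $\mathcal F(x)$ for a finite subalgebra $\mathcal F\subseteq\mathcal E$, and prescribe old values only on $\mathcal F$ and on $\mathcal F(x)\cap\mathcal J$.

Choose $t\in\mathcal T$ above all members of $\mathcal F(x)\cap\mathcal J$, and adjoin $t$ to $\mathcal F$. Now the members of $\mathcal F(x)$ that lie in $\mathcal J$ are exactly those below $t$. On them we use the given measure. It remains to distribute the mass of each atom of $\mathcal F$ that is disjoint from $t$ and split by $x$. We use this scheme in three ways.

**(i) Any $x\in\mathbb B$ can be adjoined.**

Divide each such mass equally. Halving preserves the condition $m(a)\gg e$.

**(ii) If $b\in\mathcal E\setminus\mathcal L$, some extension contains $d\le b$ with $d\in\mathcal L$ and $m(d)\gg e$.**

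Since $\mathcal L|b$ is not $\mu$-generated, some $d\in\mathcal L|b$ lies below no member of $\mathcal E\cap\mathcal L$. Take $x=d$, and add the requirements $m(d)>ke$ for $k\in\mathbb N$. The element $d$ meets an atom $a\notin\mathcal L$ of $\mathcal F$. Equal division therefore gives $m(d)\ge m(a)/2\gg e$.

**(iii) Let $b\in\mathcal E$ and $0<2v\le m(b)$. Suppose that $b\in\mathcal L$ or $v\gg e$. Then some extension contains $c\le b$ with $m(c)=v$.**

If $m(b\wedge t)\ge v$ for some $t\in\mathcal T$, use the Darboux property on $\mathcal J$ and then (i). So assume $m(b\wedge t)<v$ for all $t\in\mathcal T$.

By disjoint refinement, choose $c\le b$ splitting every nonzero $a\le b$ in $\mathcal E$. Take $x=c$, and add the requirement $m(c)=v$. With $\mathcal F$ and $t$ as above, let $a_1,\dots,a_r$ be the atoms of $\mathcal F$ below $b\setminus t$. Put
$$v'=v-m(c\wedge t),\qquad w=m(b\setminus t).$$
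Both $v'$ and $w-v'$ are at least $v-m(b\wedge t)>0$. Put
$$\varepsilon_i=\min\big(m(a_i)/2,\ v'/r,\ (w-v')/r\big)>0 .$$
Then $\sum\varepsilon_i\le v'\le\sum(m(a_i)-\varepsilon_i)$. So we can choose values $m(a_i\wedge c)\in[\varepsilon_i,\,m(a_i)-\varepsilon_i]$ with sum $v'$.

If $a_i\notin\mathcal L$, then $b\notin\mathcal L$, so $v\gg e$. Since $m(b\wedge t)<e$, we get $\varepsilon_i\gg e$. All requirements are therefore met, which proves (iii).

Now let $b\in\mathcal E$ and $0<v<m(b)$. We can find an extension with an element of measure $v$ below $b$, as follows. Taking complements in $b$, assume $2v\le m(b)$. If (iii) does not apply, then $b\notin\mathcal L$ and $v\lesssim e$. In that case apply (ii), and then apply (iii) below $d$.

Since $|\mathbb B|\le\mu^+$ and $|V|=\mu^+$, a chain of $\mu^+$ states can adjoin every element and treat every pair $(b,v)$. Its union is the required measure. ∎

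### 5.3. Proof of Proposition 8

Let $(Y_\alpha)$ be a filtration of $\kappa$ by sets of size at most $\mu$. Let $\mathcal J_\alpha$ be the ideal generated by $[\kappa]^{<\mu}$ and the $Y_\beta$ with $\beta<\alpha$. We recursively define a Darboux measure $m$ on $\mathcal J_\alpha$ with null ideal $[\kappa]^{<\mu}$. We start with zero and take unions at limits.

If $Y_\alpha\in\mathcal J_\alpha$, there is nothing to do. Otherwise, work in $\mathbb B=\mathcal P(Y_\alpha)/[Y_\alpha]^{<\mu}$ with the following ideals:

* $\mathcal J$ is induced by $\mathcal J_\alpha$, and is $\mu$-generated by tameness;
* $\mathcal K$ is generated by $\mathcal J$ and the sets of order type $\mu$;
* $\mathcal L=\{b:\ \mathcal K|b\text{ is $\mu$-generated}\}$.

The family $\mathcal L$ is an ideal containing $\mathcal K$. Suppose $\mathcal L|b$ has a cofinal subset $\{b_i:i<\mu\}$. Then cofinal subsets of the ideals $\mathcal K|b_i$ together are cofinal in $\mathcal K|b$, so $b\in\mathcal L$. Thus the hypotheses of Lemma 10 hold.

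Apply that lemma with $e=e_{\operatorname{otp}(Y_\alpha)}$. For $X\in\mathcal J_{\alpha+1}$, put
$$m(X)=m(X\cap Y_\alpha)+m(X\setminus Y_\alpha).$$
This extends the old measure. It is Darboux because it is Darboux below each of the two parts. The recursion produces $m_\mu$.

It remains to prove unboundedness. Let $|Z|>\mu$ and $\gamma<\mu^+$. Choose an ordinal power $\eta$ of $\omega$ with $\max(\mu,\gamma)\le\eta<\mu^+$, and let $\tau$ be the ordinal product $\eta\cdot\mu$. Since $\tau$ is a power of $\omega$, the sets of order type less than $\tau$ form an ideal.

Let $\alpha$ be least such that $\mathcal J_{\alpha+1}$ contains a subset of $Z$ of order type at least $\tau$. Then $\mathcal J_\alpha$ contains no such set. So there is $X\subseteq Z\cap Y_\alpha$ of order type $\tau$, and every subset of $X$ whose class lies in the ideal $\mathcal K$ of stage $\alpha$ has order type less than $\tau$.

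We claim that the class of $X$ is not in $\mathcal L$. Let $E_i\subseteq X$, $i<\mu$, have classes in $\mathcal K$. Divide $X$ into $\mu$ consecutive blocks of order type $\eta$. Each $X\setminus E_i$ has order type $\tau$, so it meets $\mu$ blocks. By disjoint refinement applied to these sets of blocks, there is $D\subseteq X$ with at most one point in each block and with $|D\setminus E_i|=\mu$ for every $i$.

The set $D$ has order type $\mu$, so its class is in $\mathcal K$. Thus the $E_i$ are not cofinal in $\mathcal K|X$, which proves the claim. Consequently
$$m_\mu(X)>e_{\operatorname{otp}(Y_\alpha)}\ge e_\gamma .\qquad∎$$

### 5.4. Completion of the proof

By (H3) and Lemma 6, $m^*$ extends to a Darboux measure $m_\kappa$ on $\mathcal P(\kappa)$ with null ideal $[\kappa]^{<\kappa}$. Together with Proposition 8, this gives a tower with $\mathcal I_\mu=[\kappa]^{\le\mu}$. Let $n$ and $P$ be given by Lemma 5, so that $P$ respects the prescription. If $B$ is infinite and $|A|<|B|$, then $n(A)\ll n(B)$ by Lemma 5(a).

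We prove by induction on $|B|$ that every $y\in G$ with $0\le y\le n(B)$ is the value of a subset of $B$. This is clear for finite $B$. Let $|B|=\mu$ be infinite.

First, every set $Z$ of size $\mu$ has subsets of every nonnegative value $z\in G_{<\mu}$. This is clear for $z\in\mathbb Z$. Otherwise, let $\nu<\mu$ index the last nonzero coordinate of $z$. By Proposition 8, some $Z'\subseteq Z$ of size $\nu$ has $m_\nu(Z')>z_\nu$. Then $n(Z')>z$, and the induction hypothesis applies to $Z'$.

If $y_\mu=0$, this observation gives the required set. If $y_\mu=m_\mu(B)$, apply it to $n(B)-y$ and take the complement in $B$. Otherwise, choose $C_0\subseteq B$ with $m_\mu(C_0)=y_\mu$. Both $C_0$ and $B\setminus C_0$ have size $\mu$, so Correction with $G'=G_{<\mu}$ completes the induction.

Taking $y=n(A)$ and using Lemma 5(b) gives (S). ∎

## 6. Proof of Theorem 3

Both constructions respect any prescription, so it suffices to choose one.

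On $\mathbb N$, let $\mathcal A=\mathcal A_0$ consist of the periodic sets, and let $m^*$ be density.

On $\mathbb Q$, let $\mathcal A=\mathcal A_0$ be generated by the intervals $[a,b)$ with rational endpoints. Let $m^*$ be length on the bounded members, and let $m^*(\mathbb Q)$ be a positive infinite element of an ordered field.

On $\mathbb R$ or $\{H,T\}^{\mathbb N}$, let $\mathcal A$ be the Borel algebra. It has size $\mathfrak c$, and each of its members is countable or has size $\mathfrak c$. Let $\mathcal A_0$ be generated by the bounded intervals $[a,b)$, or by the cylinders. Let $\ell$ be Lebesgue measure, or the coin-tossing measure.

We need a measure $m^*$, with values in an ordered extension of $\mathbb R$, that vanishes exactly on the countable sets. On sets of finite $\ell$-measure, it should equal $\ell$ on $\mathcal A_0$ and be infinitely close to $\ell$ on $\mathcal A$. By compactness, it suffices to satisfy finitely many of these conditions in $\mathbb R$.

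Take a finite partition into nonempty members of $\mathcal A_0$, and a finite Borel refinement of it, fine enough for the sets involved. Let $\delta>0$ be small. In a piece $Q$ of finite measure that has $r$ uncountable cells, give each uncountable cell $E$ the mass
$$(1-\delta)\ell(E)+\delta\,\ell(Q)/r .$$
In the unbounded piece, if there is one, give an uncountable cell $E$ the mass $\ell(E)+\delta$ when $\ell(E)$ is finite, and $1$ otherwise. Give countable cells mass zero. For small $\delta$ this meets the conditions, so $m^*$ exists.

In each case, the exact identities in Theorem 3 are integer linear relations on $\mathcal A_0$, so $P$ inherits them. The approximate identities follow for Borel sets by comparison with rational multiples of $[0,1)$ or of the whole coin-tossing space. They extend to measurable sets by enclosing each between two Borel sets of the same measure. ∎

## 7. Euclidean ultrafilters

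In [DF2, F], a fine ultrafilter $U$ is called *Euclidean* if every function from finite sets to nonnegative integers is nondecreasing under inclusion on some member of $U$. Existence is deduced there from a partition relation which, for countable sets, follows from Ramsey's theorem. Since it is consistent that there are no P-points [W], the next proposition shows that this deduction cannot be carried out in ZFC.

**Proposition 11.** If there is a Euclidean ultrafilter on the finite subsets of $\mathbb N$, then there is a P-point.

*Proof.* Let $U$ be such an ultrafilter, and let $\pi(s)$ be the largest $k\ge0$ with $\{1,\dots,k\}\subseteq s$. By fineness, the image ultrafilter $\pi(U)$ is nonprincipal. Let $Y_1\supseteq Y_2\supseteq\cdots$ belong to it. Let $h(k)$ be the largest $j\le k$ with $k\in Y_j$, or $0$ if there is none. Choose $X\in U$ on which $h\circ\pi$ is nondecreasing.

For each $j$, pick $s_j\in X$ with $h(\pi(s_j))\ge j$. If $s\in X$ and $\pi(s)\ge\max s_j$, then $s\supseteq s_j$. Hence $h(\pi(s))\ge j$, and so $\pi(s)\in Y_j$. Thus $\pi[X]\in\pi(U)$ is almost contained in every $Y_j$, and $\pi(U)$ is a P-point. ∎

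Counting functions $s\mapsto|C\cap s|$ are nondecreasing, and $h(\pi(s))\le|s|$. The same proof therefore applies to any fair lottery on $\mathbb N$ that attains every hyperinteger multiple of $P(\{1\})$ in $[0,1]$. So Theorem 1 cannot be strengthened in ZFC to require all those values.
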